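\documentclass[12pt]{article}
\usepackage{theorem}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{change}
{\theorembodyfont{\slshape}
  \newtheorem{theorem}{Theorem.}[section]
  \newtheorem{proposition}[theorem]{Proposition.}
  \newtheorem{lemma}[theorem]{Lemma.}
  \newtheorem{corollary}[theorem]{Corollary.}}
{\theorembodyfont{\rmfamily}
  \newtheorem{example}[theorem]{Example.}
  \newtheorem{remark}[theorem]{Remark.}}

\def\proof{\noindent{\bf Proof.}\enspace}
\def\proofof#1{\noindent{\bf Proof of #1.}\enspace}
\def\endproof{\quad$\square$\par\medskip}
\def\h#1{\widehat{#1}}
\def\t#1{\widetilde{#1}}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\OO{{\mathcal O}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\New}{New}

\begin{document}

\thispagestyle{empty}

\begin{center}
{\large\sc A Short Proof of the Existence of}

\medskip

{\large\sc Invariant Separations in Codimension Two}

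\bigskip
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\sc Abstract.}\enspace
A'Campo--Neuen and Hausen proved that a toric prevariety has an
invariant separation with respect to any subtorus of codimension at
most two. We derive their theorem from an elementary identity for the
local rings at the fixed points of affine toric varieties.}

\section*{Introduction}

A categorical quotient of a group action is an invariant morphism
through which all other invariant morphisms factor uniquely. For a
subtorus acting on a toric variety, convex geometry provides a
candidate, the toric quotient of \cite{acha}. The difficulty is to
verify its universal property for morphisms to arbitrary varieties,
which need be neither toric nor quasiprojective.

Consider a complex toric prevariety $X$ with acting torus $T$, and a
subtorus $H \subset T$. Following \cite{acha3}, an {\it $H$--invariant
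separation} of $X$ is an $H$--invariant regular map $p \colon X \to Y$
to a variety such that each $H$--invariant regular map
$f \colon X \to Z$ to a variety equals $\t{f} \circ p$ for exactly one
regular map $\t{f} \colon Y \to Z$. Let $\h{H}$ be the largest subtorus
of $T$ that leaves all these maps $f$ invariant. We give a new proof of
the following result of A'Campo--Neuen and Hausen (\cite{acha3},
Theorem~4.1):

\medskip

\noindent{\bf Theorem.}\enspace
{\sl The prevariety $X$ has an $H$--invariant separation whenever
$\dim(T/\h{H}) \le 2$, and in particular whenever $\dim(T/H) \le 2$.}

\medskip

The bound is sharp by \cite{acha3}, Section~5. The original proof
occupies Sections~1 to~4 of that paper. It combines a factorization
theorem for weakly proper maps, a convex--geometric criterion for
lifting holomorphic curve germs, a rigidity argument for families of
projective lines, and the description of the fibres of a toric
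morphism. A'Campo--Neuen later developed this method further to treat
weakly proper toric quotients of higher dimension \cite{ac}.

We need none of these tools. Instead we show that two cones $\sigma$,
$\tau$ with full--dimensional intersection satisfy
$$ \OO_{\sigma} \cap \OO_{\tau} = \OO_{\sigma+\tau}, $$
where $\OO_{\sigma}$ is the local ring at the fixed point of the affine
toric variety given by $\sigma$. This is read off from a fraction of
Laurent polynomials in lowest terms. In the plane, it allows us to
replace overlapping cones by their sum until we reach a fan.

Some ingredients come from earlier work. The passage to $\h{H}$ and the
comparison of fixed points along a one--parameter subgroup are taken
from \cite{acha3}. The merging of cones is the planar case of the
construction of the quotient fan in \cite{acha}, Section~2. The closest
precursor of our Proposition~\ref{overlap} is due to Celik \cite{Ce},
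who treats one particular three--dimensional quotient and uses
factoriality of $\CC^{3}$ to show that the coordinates of a map are
regular at the fixed point. The link between expansions of a rational
function and vertices of the Newton polytope of its denominator is
classical, see \cite{GKZ}, Chapter~6.

Section~1 treats overlapping cones in any dimension, and Section~2
contains the proof of the theorem. Apart from textbook material as in
\cite{Fu}, we only use that a toric prevariety is covered by finitely
many affine open subsets that are stable under its torus (\cite{acha2},
Proposition~1.3).

\section*{Notation}

We work over $\CC$. A {\it variety} is a separated prevariety. A {\it
toric prevariety} is a normal irreducible prevariety with an effective
torus action that has an open orbit; we identify this orbit with the
torus. Two regular maps from an irreducible prevariety to a variety are
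equal if they agree on a dense subset. Hence a rational map to a
variety is regular as soon as it is defined at every point.

Let $S$ be a torus with lattice $N$ of one--parameter subgroups
$\lambda_{v}$ and dual lattice $M$ of characters $\chi^{u}$. The ring
$\CC[M] = \OO(S)$ of Laurent polynomials is factorial. The {\it
exponents} of $0 \ne a \in \CC[M]$ are the $u \in M$ such that
$\chi^{u}$ occurs in $a$. Their convex hull is the {\it Newton
polytope} $\New(a)$. We recall Ostrowski's formula
$$ \New(ac) = \New(a) + \New(c). $$
It holds because, with respect to a generic linear form on $M_{\RR}$,
the lowest term of $ac$ is the product of the lowest terms of $a$
and~$c$.

Cones are convex, rational and polyhedral, but they may contain lines.
For a cone $\sigma \subset N_{\RR}$ with dual cone
$\sigma^{\vee} \subset M_{\RR}$, put
$$ A_{\sigma} := \CC[\sigma^{\vee} \cap M], \qquad
   X_{\sigma} := \Spec A_{\sigma}. $$
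The inclusion $A_{\sigma} \subset \CC[M]$ defines a dominant map
$\iota_{\sigma} \colon S \to X_{\sigma}$. For strictly convex $\sigma$,
this is the usual open embedding.

If $\sigma$ has full dimension, then taking the constant term is a
homomorphism $A_{\sigma} \to \CC$. It defines the fixed point
$x_{\sigma} \in X_{\sigma}$, whose local ring is
$$ \OO_{\sigma} = \{ a/b; \; a,b \in A_{\sigma}, \;
   b \text{ has non--zero constant term} \} \subset \CC(S). $$
If $v \in N$ is an interior point of $\sigma$, then
$\iota_{\sigma} \circ \lambda_{v}$ extends to a regular map
$\CC \to X_{\sigma}$ sending $0$ to $x_{\sigma}$.

\section{Overlapping Cones}

Let $g \colon S \to Z$ be a regular map to a variety. We say that $g$
{\it descends} to $X_{\sigma}$ if $g = g_{\sigma} \circ \iota_{\sigma}$
for a rational map $g_{\sigma}$ from $X_{\sigma}$ to $Z$. Such a
$g_{\sigma}$ is unique, because $\iota_{\sigma}$ is dominant. If it is
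regular, we say that $g$ {\it extends} to $X_{\sigma}$. In this
section, $\sigma$ and $\tau$ are cones such that $\sigma \cap \tau$ has
full dimension in $N_{\RR}$.

\begin{proposition}\label{overlap}
If $g$ extends to $X_{\sigma}$ and to $X_{\tau}$, then $g$ descends to
$X_{\sigma+\tau}$, and $g_{\sigma+\tau}$ is defined at
$x_{\sigma+\tau}$.
\end{proposition}

We begin with the corresponding statement for rational functions.

\begin{lemma}\label{localrings}
We have $\OO_{\sigma} \cap \OO_{\tau} = \OO_{\sigma+\tau}$.
\end{lemma}

\proof Since $A_{\sigma} \cap A_{\tau} = A_{\sigma+\tau}$, the
inclusion ``$\supset$'' is clear. Let
$0 \ne h \in \OO_{\sigma} \cap \OO_{\tau}$ and write $h = a/b$ with
coprime $a,b \in \CC[M]$. Every representation of $h$ as a fraction of
Laurent polynomials has the form $(ac)/(bc)$ with $c \in \CC[M]$. As
$h \in \OO_{\sigma}$, we can choose $c$ such that $ac$ and $bc$ lie in
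$A_{\sigma}$ and $bc$ has non--zero constant term. The last condition
provides an exponent $u$ of $b$ such that $-u$ is an exponent of $c$.
By Ostrowski's formula,
$$ \New(a) - u \subset \New(ac) \subset \sigma^{\vee}, \qquad
   \New(b) - u \subset \New(bc) \subset \sigma^{\vee}. $$
In the same way, we find an exponent $u'$ of $b$ with
$$ \New(a) - u' \subset \tau^{\vee}, \qquad
   \New(b) - u' \subset \tau^{\vee}. $$
In particular, $u'-u \in \sigma^{\vee}$ and $u-u' \in \tau^{\vee}$. So
$u-u'$ vanishes on the full--dimensional cone $\sigma \cap \tau$, which
means $u = u'$. Therefore $\chi^{-u}a$ and $\chi^{-u}b$ lie in
$A_{\sigma} \cap A_{\tau} = A_{\sigma+\tau}$. Since $\chi^{-u}b$ has
non--zero constant term, we obtain $h \in \OO_{\sigma+\tau}$. \endproof

\proofof{Proposition \ref{overlap}} Choose $v \in N$ in the interior of
$\sigma \cap \tau$. The map $g \circ \lambda_{v}$ has a regular
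extension to $\CC$ with value $g_{\sigma}(x_{\sigma})$ at $0$, and one
with value $g_{\tau}(x_{\tau})$ at $0$. As $Z$ is separated, these two
values are the same point $z$.

Let $W \subset Z$ be an affine open neighbourhood of $z$, embedded as a
closed subset of $\CC^{r}$. The open set
$g^{-1}(W) = \iota_{\sigma}^{-1}(g_{\sigma}^{-1}(W))$ is non--empty,
and on it we have $g = (h_{1}, \ldots, h_{r})$ with $h_{k} \in \CC(S)$.
Both $g_{\sigma}$ and $g_{\tau}$ map a neighbourhood of the fixed point
into $W$, so
$$ h_{1}, \ldots, h_{r} \; \in \; \OO_{\sigma} \cap \OO_{\tau}
   \; = \; \OO_{\sigma+\tau}. $$
Thus the $h_{k}$ define a regular map from an open neighbourhood $U$ of
$x_{\sigma+\tau}$ to $\CC^{r}$. It sends a dense subset of $U$, and
hence all of $U$, into $W$. This map represents the desired
$g_{\sigma+\tau}$. \endproof

\section{Construction of the Invariant Separation}

Let $X$, $T$, $H$ and $\h{H}$ be as in the introduction. Note that
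$\h{H}$ exists and contains $H$, because a map that is invariant under
two subtori is invariant under their product. Put $S := T/\h{H}$, and
let $\pi \colon T \to S$ be the projection.

\begin{theorem}\label{main}
Suppose that $\dim S \le 2$. Then there is a toric variety $Y$ with
acting torus $S$ such that $\pi$ extends to an $H$--invariant
separation $p \colon X \to Y$.
\end{theorem}

As in \cite{acha3}, there are two immediate consequences. For the
first, take $H$ to be trivial. For the second, note that $p$ is toric,
and that if $f = \t{f} \circ p$ is toric, then $\t{f}$ restricts to a
homomorphism of the acting tori and so is toric as well.

\begin{corollary}
A toric prevariety of dimension at most two has a universal regular map
to a variety. \quad $\square$
\end{corollary}

\begin{corollary}
For a toric variety $X$ with $\dim(T/H) \le 2$, the toric quotient by
$H$ is a categorical quotient in the category of all varieties.
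\quad $\square$
\end{corollary}

We turn to the proof of the theorem. Cover $X$ by $T$--stable affine
open subsets $X_{1}, \ldots, X_{m}$. Each $X_{i}$ is an affine toric
variety. Let $\sigma_{i} \subset N_{\RR}$ be the image of its cone
under the linear map given by $\pi$.

Any $H$--invariant regular map $f \colon X \to Z$ to a variety is
$\h{H}$--invariant. Since $T \cong \h{H} \times S$, we have
$f\vert_{T} = g \circ \pi$ with a regular map $g \colon S \to Z$, which
we call the map {\it induced} by $f$. We call a cone
$\sigma \subset N_{\RR}$ {\it admissible} if all induced maps extend to
$X_{\sigma}$.

The first lemma is the standard fact that the spectrum of the ring of
invariants is a categorical quotient of an affine variety by a torus
(\cite{Mu}, Theorem~1.1). We include the usual argument.

\begin{lemma}\label{start}
The cones $\sigma_{1}, \ldots, \sigma_{m}$ are admissible.
\end{lemma}

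\proof The algebra $\OO(X_{i})$ is graded by the characters of $\h{H}$,
and its part of degree zero is $A_{\sigma_{i}}$. Let $g$ be induced by
$f \colon X \to Z$, and cover $Z$ by finitely many affine open sets
$W_{k}$. The closed sets $X_{i} \setminus f^{-1}(W_{k})$ are
$\h{H}$--stable and have no common point. So their ideals $I_{k}$ are
homogeneous, and we can write $1 = \sum a_{k}$ with $a_{k} \in I_{k}$
of degree zero. Now $f$ maps $\{a_{k} \ne 0\} \subset X_{i}$ into
$W_{k}$, and invariance of $f$ gives
$f^{*}\OO(W_{k}) \subset A_{\sigma_{i}}[1/a_{k}]$. Thus $g$ descends to
$X_{\sigma_{i}}$, and $g_{\sigma_{i}}$ is defined on the open sets
$\{a_{k} \ne 0\} \subset X_{\sigma_{i}}$, which cover $X_{\sigma_{i}}$.
\endproof

\begin{lemma}\label{strict}
If all induced maps descend to $X_{\sigma}$, then $\sigma$ is strictly
convex. In particular, admissible cones are strictly convex.
\end{lemma}

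\proof Let $v \in N$ with $\pm v \in \sigma$. All elements of
$\sigma^{\vee}$ vanish on $v$, so $\iota_{\sigma}$ is invariant under
$\lambda_{v}(\CC^{*})$. Hence each $H$--invariant regular map from $X$
to a variety is invariant under the subtorus
$\pi^{-1}(\lambda_{v}(\CC^{*}))$ on a dense open set, and therefore
everywhere. Maximality of $\h{H}$ forces $v = 0$. \endproof

\begin{lemma}\label{merge}
Suppose that $\dim S \le 2$. If two admissible cones $\sigma$ and
$\tau$ do not intersect in a common face, then $\sigma + \tau$ is
admissible.
\end{lemma}

\proof We may assume that neither cone contains the other. Both are
strictly convex, so $\{0\}$ is a common face and
$\sigma \cap \tau \ne \{0\}$. It follows that neither cone is a ray, so
both have dimension two. If their interiors were disjoint, then
$\sigma \cap \tau$ would be a boundary ray of both, hence a common
face. Thus $\sigma \cap \tau$ has full dimension.

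By Proposition~\ref{overlap}, each induced map $g$ descends to
$X_{\sigma+\tau}$, and $g_{\sigma+\tau}$ is defined at
$x_{\sigma+\tau}$. By Lemma~\ref{strict}, the cone $\sigma + \tau$ is
strictly convex. If $\varrho_{1}$, $\varrho_{2}$ are its extremal rays,
then
$$ X_{\sigma+\tau} = X_{\varrho_{1}} \cup X_{\varrho_{2}} \cup
   \{x_{\sigma+\tau}\}. $$
Each $\varrho_{j}$ is an extremal ray of $\sigma$ or of $\tau$. So
$X_{\varrho_{j}}$ is also an open subset of $X_{\sigma}$ or of
$X_{\tau}$, and $g$ extends to it. Hence $g_{\sigma+\tau}$ is defined
at every point. \endproof

\proofof{Theorem \ref{main}} Start with the list
$\sigma_{1}, \ldots, \sigma_{m}$. As long as two of its members do not
intersect in a common face, replace these two by their sum. Each step
shortens the list, so the process stops. By Lemmas~\ref{start}
and~\ref{merge}, all cones that occur are admissible, and by
Lemma~\ref{strict} they are strictly convex. So the cones of the final
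list and their faces form a fan. Let $Y$ be its toric variety.

Each $\sigma_{i}$ lies in a cone of this fan. Therefore
$\pi \colon T \to S \subset Y$ extends to every $X_{i}$, and thus to a
regular map $p \colon X \to Y$. By density of $T$, the map $p$ is toric
and $H$--invariant.

Let $f \colon X \to Z$ be an $H$--invariant regular map to a variety.
Since $Y$ is covered by charts $X_{\sigma}$ with admissible $\sigma$,
the induced map $g \colon S \to Z$ extends to a regular map
$\t{f} \colon Y \to Z$. The equation $f = \t{f} \circ p$ holds on $T$,
hence on $X$. It determines $\t{f}$, because $p$ is dominant. \endproof

\begin{example}
{\it Overlapping cones whose sum contains a line.} We take the
projected cones from the last example of \cite{acha3}, Section~4:
$$ \sigma := \cone(e_{1},e_{2}), \qquad
   \tau := \cone(e_{1}+e_{2},-e_{1}). $$
Let $X$ arise from glueing $X_{\sigma}$ and $X_{\tau}$ along
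$T = (\CC^{*})^{2}$, and let $H$ be trivial. The sum $\sigma + \tau$ is
the upper half plane, so $A_{\sigma+\tau} = \CC[t_{2}]$. By
Proposition~\ref{overlap}, applied to the torus $T$, no regular map
from $X$ to a variety depends on the coordinate $t_{1}$. Since $t_{2}$
is regular on $X$, we get $\h{H} = \CC^{*} \times \{1\}$, and the
separation is $t_{2} \colon X \to \CC$. \quad $\diamondsuit$
\end{example}

\begin{remark}
The bound on $\dim S$ enters only through Lemma~\ref{merge}. Neither
the complex topology nor the characteristic plays a role. So
Theorem~\ref{main} holds over any algebraically closed field for
prevarieties that are glued equivariantly from finitely many affine
toric varieties with the same torus.
\end{remark}

\end{document}
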